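\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bell}{Bell}
\newcommand{\bA}{\mathbf A}
\newcommand{\EE}{\mathbb E}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrD}{\mathscr D}
\newcommand{\scrS}{\mathscr S}
\newcommand{\calE}{\mathcal E}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Almost all wonderful subgroups]{Almost all wonderful subgroups of a simple group\\ are strongly solvable}
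\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M27, 14M15, 05A16}
\keywords{Wonderful subgroups, strongly solvable spherical subgroups, spherical systems, Borel orbits, Bell numbers}

\begin{abstract}
Let $G$ be a complex simple adjoint group of rank $n$. We prove that the number of conjugacy classes of wonderful subgroups of $G$ is asymptotic to the $(n+2)$-th Bell number, whatever the type of $G$, and that the proportion of them lying in a Borel subgroup tends to $1$. Both facts come from an asymptotic formula which is uniform over all semisimple groups. We deduce that almost every wonderful subgroup of $G$ has $|W|\exp\big((1+o(1))\sqrt{n/\log n}\big)$ orbits on the flag variety, and we show that computing the exact number of orbits is \#P-hard.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex semisimple group of adjoint type, with Borel subgroup $B = TU$, set of simple roots $\Delta$ and Weyl group $W$. Recall that $H \subset G$ is \emph{spherical} when the set $\scrB(G/H)$ of $B$-orbits in $G/H$ is finite, and \emph{wonderful} when $G/H$ has a wonderful compactification. The spherical closure of a spherical subgroup is wonderful \cite{Kn}, and this reduces the classification of spherical subgroups to that of the wonderful ones \cite{Lu}. The latter form finitely many conjugacy classes \cite{AB}, which correspond to Luna's spherical systems \cite{Lo}, \cite{BP2}, \cite{CF}. These have been listed in some groups of small rank, for instance in type $\mathsf F_4$ \cite{BL}. As far as we know, neither the growth of their number nor the shape of a typical one has been determined.

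A subgroup is \emph{strongly solvable} if it lies in a Borel subgroup. Spherical subgroups of this kind are much better understood than the others. Avdeev described them explicitly \cite{Av1}, \cite{Av2}, and Brion proved that their orbit closures in $G/B$ have rational singularities \cite{Br}. Gandini and Pezzini \cite{GP} parametrized their orbits, computed Knop's action of $W$ on them, and proved for them Knop's conjectural bound $|\scrB(G/H)| \leq |\scrB(G/TU')|$, where $U' = [U,U]$.

The purpose of this paper is to show that this apparently special case is the typical one. Let $N(G)$ be the number of conjugacy classes of wonderful subgroups of $G$, and $N_s(G)$ the number of the strongly solvable ones. Write $\Bell(n)$ for the number of partitions of a set with $n$ elements.

\begin{maintheorem}[Corollary~\ref{cor:simple}]\label{A}
If $G$ is simple of rank $n$, then as $n \to \infty$
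$$N(G) \sim N_s(G) \sim \Bell(n+2).$$
\end{maintheorem}

Set partitions appear for the following reason. Given a partition of $\Delta$, take the subgroup of $T$ on which the roots of each block agree, and the subgroup of $U$ on which the coordinates $u_\alpha$ of each block add up to zero. Their product is a wonderful subgroup. The partition into singletons gives the subgroup $TU'$ studied by Timashev \cite{Ti}. We will see that almost every wonderful subgroup arises in this way, up to a local change at a few simple roots.

For semisimple groups the answer depends on the simple factors. Let $t$ be the number of factors of type $\mathsf A_1$. Define $k_0$ and $k_1$ by adding, over the simple factors of $G$, the entries of the table below, where $m$ is the rank of the factor.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 & \mathsf A_1 & \mathsf A_m\ (m \geq 2) & \mathsf B_m\ (m \geq 2) & \mathsf C_m\ (m \geq 3),\ \mathsf F_4,\ \mathsf G_2 & \mathsf D_m,\ \mathsf E_m \\ \hline
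k_0 & 1 & 2m-2 & 2m-1 & 2m-1 & 2m-1\\
k_1 & 2 & 0 & 2 & 1 & 0
\end{array}
\end{equation}

\begin{maintheorem}[Theorem~\ref{thm:count} and Corollary~\ref{cor:parabolic}]\label{B}
Let $G$ be semisimple of rank $n$. Define $r > 0$ by $re^r = n$, and set $x = r/n$. Then
\begin{align*}
N(G) &= \Bell(n)\, \exp\Big((k_0+k_1)x + \tbinom t2 x^2 + \tbinom t3 x^3\Big)\big(1+O(n^{-1/2})\big),\\
N_s(G) &= \Bell(n)\, \exp(k_0x)\,\big(1+O(n^{-1/2})\big),
\end{align*}
with absolute implied constants. All but a proportion $O(1/n)$ of the wonderful subgroups of $G$ lie in a parabolic subgroup of semisimple rank $O(\log^3 n)$.
\end{maintheorem}

Hence $N_s(G)/N(G)$ tends to $1$ if and only if only $o(n/\log n)$ simple factors are of type $\mathsf A_1$ or not simply laced. For such groups all the results of \cite{Br} and \cite{GP} recalled above hold for almost all wonderful subgroups.

Knowing the typical subgroup, we can find its number of orbits on $G/B$. For strongly solvable $H$ the ratio $|\scrB(G/H)|/|W|$ varies between $1$, attained by $B$, and a value exponential in $n$, attained by $TU'$. The typical value is far from both.

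\begin{maintheorem}[Theorem~\ref{thm:typical}]\label{C}
Let $G$ be semisimple of rank $n$, and choose $H$ uniformly among the conjugacy classes of strongly solvable wonderful subgroups. Then, in probability as $n \to \infty$,
$$\log \frac{|\scrB(G/H)|}{|W|} \sim \sqrt{\frac{n}{\log n}}.$$
If $G$ is simple, the same holds when $H$ is chosen among all wonderful subgroups.
\end{maintheorem}

The formula of \cite{GP} for $|\scrB(G/H)|$ is a sum with exponentially many terms. Our last result shows that no efficient substitute should be expected.

\begin{maintheorem}[Theorem~\ref{thm:hard}]\label{D}
Computing $|\scrB(G/H)|$ from the spherical system of $H$ is \#P-hard, already for the strongly solvable wonderful subgroups of the groups $\mathrm{PGL}_n$.
\end{maintheorem}

These results do not settle the two problems left open in \cite{GP}, namely Knop's bound for every spherical subgroup and the description of the Bruhat order. For the first one they give only the statement for almost all wonderful subgroups.

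The proofs use the classification by spherical systems, but not the list of the primitive ones. They start from the splitting of positive combs, an operation which belongs to the proof of the classification (see \cite{Lu}, \cite{BP1}). The new step is the study of what remains once the combs are split. It decomposes into independent clusters, and Luna's axioms make all but a few kinds of clusters negligible.

Section~\ref{s:prelim} collects the results that we quote. In Section~\ref{s:clusters} we decompose a spherical system into a partition and a set of clusters, and in Section~\ref{s:elementary} we count the clusters. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s:count}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{s:orbits}.

\section{Notation and background}\label{s:prelim}

Throughout, $G$ is semisimple adjoint of rank $n$, with root system $\Phi$. Distances and adjacency between simple roots refer to the Dynkin diagram. A simple root is \emph{isolated} if it spans a factor of type $\mathsf A_1$. All implied constants are absolute, and $C$ denotes an absolute constant which may change from line to line.

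\subsection{Spherical systems}

The spherical roots of $G$ are the following elements, listed by type of support with Bourbaki's numbering.
$$
\begin{array}{ll}
\mathsf A_1: & \alpha_1,\quad 2\alpha_1\\
\mathsf A_1 \times \mathsf A_1: & \alpha_1 + \alpha_1'\\
\mathsf A_m\ (m \geq 2): & \alpha_1 + \dots + \alpha_m, \quad \text{and } \alpha_1 + 2\alpha_2+\alpha_3 \text{ if } m = 3\\
\mathsf B_m\ (m \geq 2): & \alpha_1 + \dots + \alpha_m, \quad \text{its double}, \quad \text{and } \alpha_1 + 2\alpha_2+3\alpha_3 \text{ if } m = 3\\
\mathsf C_m\ (m \geq 3): & \alpha_1 + 2\alpha_2 + \dots + 2\alpha_{m-1} + \alpha_m\\
\mathsf D_m\ (m \geq 4): & 2\alpha_1 + \dots + 2\alpha_{m-2} + \alpha_{m-1} + \alpha_m\\
\mathsf F_4: & \alpha_1 + 2\alpha_2+3\alpha_3+2\alpha_4\\
\mathsf G_2: & \alpha_1+\alpha_2,\quad 2\alpha_1+\alpha_2,\quad 4\alpha_1+2\alpha_2
\end{array}
$$
For a spherical root $\sigma$, let $S(\sigma)$ be the set of the roots in $\supp\sigma$ orthogonal to $\sigma$, with two exceptions. We omit $\alpha_m$ if $\sigma = \alpha_1+\dots+\alpha_m$ has type $\mathsf B_m$, and we omit $\alpha_1$ if $\sigma$ has type $\mathsf C_m$.

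A \emph{spherical system} $\scrS = (S^p,\Sigma,\bA)$ consists of a subset $S^p \subset \Delta$, a linearly independent set $\Sigma$ of spherical roots, and a finite set $\bA$ with a pairing $c : \bA \times \Sigma \to \mathbb Z$. The elements of $\bA$ will be called \emph{colors}. The axioms are as follows.
\begin{itemize}
\item[(A1)] $c(D,\sigma) \leq 1$, and equality implies $\sigma \in \Delta$.
\item[(A2)] For $\alpha \in \Sigma \cap \Delta$ the set $\bA(\alpha) = \{D : c(D,\alpha) = 1\}$ has exactly two elements $D, D'$, and $c(D,\sigma) + c(D',\sigma) = \langle \alpha^\vee,\sigma\rangle$ for all $\sigma \in \Sigma$.
\item[(A3)] $\bA$ is the union of the sets $\bA(\alpha)$.
\item[($\Sigma$1)] If $\alpha \in \Delta$ and $2\alpha \in \Sigma$, then $\langle\alpha^\vee,\sigma\rangle \in 2\mathbb Z_{\leq 0}$ for all $\sigma \in \Sigma \sm \{2\alpha\}$.
\item[($\Sigma$2)] If $\alpha,\beta \in \Delta$ are orthogonal and $\alpha+\beta \in \Sigma$, then $\alpha^\vee = \beta^\vee$ on $\Sigma$.
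\item[(S)] $S(\sigma) \subset S^p \subset \sigma^\perp$ for all $\sigma \in \Sigma$.
\end{itemize}
Systems are considered up to renaming the colors. Two roots as in ($\Sigma$2) will be called \emph{twins}.

\begin{theorem}[\cite{Lu}, \cite{Lo}, \cite{BP2}, \cite{CF}]
The conjugacy classes of wonderful subgroups of $G$ are in bijection with the spherical systems of $G$.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $\scrS$ be a spherical system and $\sigma \in \Sigma$.
\begin{itemize}
\item[i)] If $\beta \in \Sigma\cap\Delta$ and $\beta \neq \sigma$, then $\langle\beta^\vee,\sigma\rangle \leq 0$.
\item[ii)] If $\sigma \notin \Delta$, then $\supp\sigma$ contains at most one element $\beta$ of $\Sigma$. If $\beta$ exists, then $\supp\sigma$ is connected and $\beta$ is one of its end vertices. If moreover $\supp\sigma = \{\alpha,\beta\}$, then $\alpha$ is longer than $\beta$ and $\sigma = \alpha+\beta$.
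\item[iii)] $\supp\sigma$ has at most two elements outside $S^p$, and it contains every element of $S^p$ adjacent to it.
\item[iv)] At most six simple roots $\alpha$ satisfy $\langle\alpha^\vee,\sigma\rangle < 0$.
\item[v)] A simple root has at most one twin.
\end{itemize}
\end{lemma}

\begin{proof}
Claim i) is clear if $\sigma \in \Delta$, and follows from (A1) and (A2) otherwise. In ii) we have $\langle\beta^\vee,\sigma\rangle \leq 0$ and $\beta \notin S^p$. By (S) and the list above, there are only three possibilities: $\sigma = \alpha_1+\dots+\alpha_m$ of type $\mathsf B_m$ with $\beta = \alpha_m$, $\sigma$ of type $\mathsf C_m$ with $\beta = \alpha_1$, and $\sigma = \alpha_1+\alpha_2$ of type $\mathsf G_2$ with $\beta = \alpha_1$. Claim iii) also follows from (S) and the list. For iv), the support has at most two components, and a connected subdiagram has at most three neighbours. A root of the support pairs negatively with $\sigma$ only in type $\mathsf G_2$. Finally, if $\beta \neq \beta'$ were both twins of $\alpha$, then ($\Sigma$2) would give $2 = \langle\alpha^\vee,\alpha+\beta'\rangle = \langle\beta^\vee,\alpha+\beta'\rangle \leq 0$.
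\end{proof}

\subsection{Strongly solvable subgroups and their orbits}

Let $H$ be a wonderful subgroup with system $\scrS$, and extend $c$ linearly to $\mathbb Z\Sigma$. The theory of quotients of spherical systems gives the following conditions (see \cite{BL}, \cite{Av2}).

\begin{proposition}\label{prop:solvable}
If $H$ is strongly solvable, then $S^p = \varnothing$, $\Sigma \subset \Delta$, and some subset $\scrD \subset \bA$ meets each $\bA(\alpha)$ in exactly one element. Conversely, suppose that these conditions hold, and that a positive linear combination of the $c(D,\cdot)$ with $D \in \scrD$ is strictly positive on $\Sigma$. Then $H$ can be conjugated into $B$ in such a way that $\scrD$ is the set of the $B$-stable prime divisors of $G/H$ dominating $G/B$.
\end{proposition}

In the latter situation, for $D \in \scrD$ and $I \subset \scrD$ set
$$\Psi_D = \{\gamma \in \mathbb N\Sigma : c(D,\gamma) = 1 \text{ and } c(D',\gamma) = 0 \text{ for all } D' \in \scrD \sm \{D\}\},$$
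and $\Psi_I = \bigcup_{D \in I}\Psi_D$. Let $W_I$ be the Weyl group of the root system $\mathbb Z\Psi_I \cap \Phi$. Up to the diagram automorphism $-w_0$, the elements of $\Psi_\scrD$ are the active roots of $H$ (see \cite[Theorem 5.34]{Av2} and \cite[Sections 2 and 3]{GP}). Thus we have the following formula.

\begin{theorem}[{\cite[Theorem 2]{GP}}]\label{thm:GP}
$|\scrB(G/H)| = \sum_{I \subset \scrD} |W|/|W_I|$.
\end{theorem}

\subsection{Bell numbers}

For $k > 0$ let $r(k)$ be the positive solution of $re^r = k$, so that $r(k) \sim \log k$. We write $r = r(n)$ and $x = r/n = e^{-r}$. By Moser and Wyman \cite{MW},
$$\Bell(n) = (r+1)^{-1/2}\exp\big(n(r + r^{-1} - 1) - 1\big)\,\big(1+O(r/n)\big).$$

\begin{lemma}\label{lem:bell}
There is a constant $C_1 \geq 1$ such that $\Bell(n-z)/\Bell(n) \leq (C_1x)^z$ for $0 \leq z \leq n$. If $z = O(\log^3 n)$, then $\Bell(n-z)/\Bell(n) = x^z(1+O(n^{-1/2}))$.
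\end{lemma}

\begin{proof}
The derivative of $k\,(r(k)+r(k)^{-1}-1)$ is $r(k)$, and $0 < r'(k) < 1/k$. Therefore
\begin{equation}\label{eq:ratio}
\log\Bell(k) - \log\Bell(k-1) = r(k) + O\big(\log(k+1)/k\big).
\end{equation}
Summing over $n-z < k \leq n$ gives the second claim. Moreover \eqref{eq:ratio} gives $\Bell(k-1)/\Bell(k) \leq Cr/k$ for $1 \leq k \leq n$. Since $n!/(n-z)! \geq (n/e)^z$, the first claim follows.
\end{proof}

\section{Partitions and clusters attached to a spherical system}\label{s:clusters}

\subsection{Plain roots and defects}

\begin{definition}
A color $D$ is \emph{positive} if $c(D,\sigma) \geq 0$ for all $\sigma \in \Sigma$. A simple root $\alpha$ is \emph{plain} if $\alpha \in \Sigma$ and $\bA(\alpha)$ contains a positive color. Otherwise $\alpha$ is a \emph{defect}. We denote by $R$ the set of plain roots, and by $Z = \Delta \sm R$ the set of defects. The system is \emph{split} if every positive color lies in a single set $\bA(\alpha)$.
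\end{definition}

\begin{proposition}\label{prop:combs}
A plain root and a defect never share a color. Spherical systems are in bijection with the pairs formed by a split system and a partition of its set of plain roots. In particular, if $a_z$ is the number of split systems with $z$ defects, then
$$N(G) = \sum_{z=0}^n a_z \Bell(n-z).$$
\end{proposition}

\begin{proof}
Let $D$ be a positive color and $b = \{\alpha : D \in \bA(\alpha)\}$. By (A1), $c(D,\cdot)$ is the characteristic function $1_b$. For $\alpha \in b$, the other element $D'_\alpha$ of $\bA(\alpha)$ has functional $\alpha^\vee - 1_b$. By Lemma~\ref{lem:basic}~i) this is non-positive on $\Sigma\sm\{\alpha\}$, so $D'_\alpha$ lies only in $\bA(\alpha)$. This proves the first claim. If $|b| \geq 2$, then $D'_\alpha$ is not positive. If $b = \{\alpha\}$ and $D'_\alpha$ is positive, then $D$ and $D'_\alpha$ have the same functional.

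Hence the sets $b$ form a partition $\pi$ of $R$, and the colors of the plain roots are
\begin{equation}\label{eq:combs}
D_b \ \text{ with functional } 1_b, \qquad D'_\alpha \ \text{ with functional } \alpha^\vee - 1_b \qquad (\alpha \in b \in \pi).
\end{equation}
Replace $\pi$ in \eqref{eq:combs} by any other partition of $R$, and keep the remaining data. The axioms still hold by Lemma~\ref{lem:basic}~i), and the set of plain roots is still $R$. The new system is split exactly when all the blocks are singletons.
\end{proof}

Thus a split system is determined by $Z$, by $S^p \subset Z$, by $\Sigma \sm R$, and by the colors of the roots in $Z \cap \Sigma$. Since $\Sigma$ is linearly independent, we have $|\Sigma\sm R| \leq |Z|$.

\subsection{Clusters}

\begin{definition}
Two distinct defects are \emph{close} if their distance is at most $2$. They are \emph{linked} if they share a color or are twins. The \emph{clusters} are the classes of the equivalence relation on $Z$ generated by these two relations. A split system is \emph{elementary} if it has exactly one cluster. Two elementary systems are \emph{compatible} if their sets of defects are at distance at least $3$.
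\end{definition}

\begin{proposition}\label{prop:factor}
Split systems are in bijection with the sets of pairwise compatible elementary systems. The clusters of a split system are the sets of defects of the corresponding elementary systems.
\end{proposition}

\begin{proof}
Let $\scrS$ be split and let $K$ be a cluster. Denote by $\partial K$ the set of the simple roots outside $K$ which are adjacent to $K$; all of them are plain. Let $\Sigma_K$ be the set of the $\sigma \in \Sigma\sm R$ whose support meets $K$. By Lemma~\ref{lem:basic}~ii), the defects in the support of an element of $\Sigma \sm R$ form either a non-empty connected set or a pair of twins. Hence the sets $\Sigma_K$ partition $\Sigma\sm R$, and the elements of $\Sigma_K$ are supported in $K \cup \partial K$.

Let $\alpha \in K$ and $\sigma \in \Sigma \sm (\Sigma_K \cup \partial K)$. Distinct clusters are at distance at least $3$, so $\supp\sigma$ is at distance at least $2$ from $\alpha$, and $\langle\alpha^\vee,\sigma\rangle = 0$. If $\alpha \in \Sigma$, no color of $\alpha$ takes the value $1$ on $\sigma$. By (A2), both colors of $\alpha$ then vanish on $\sigma$.

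Call \emph{data of $K$} the sets $S^p \cap K$ and $\Sigma_K$, together with the colors of the roots in $K \cap \Sigma$ and their values on $\Sigma_K \cup \partial K$. By the previous paragraph, every axiom concerning the coroot or the colors of a root in $K$ involves only the data of $K$. The same is true of the requirement that these colors be non-positive, and of the inclusions $S(\sigma) \subset S^p$ for $\sigma \in \Sigma_K$. The colors \eqref{eq:combs} of a plain root $\beta$ impose only the inequalities $\langle\beta^\vee,\sigma\rangle \leq 0$ for $\sigma \neq \beta$. These are automatic unless $\beta \in \partial K$ and $\sigma \in \Sigma_K$ for some $K$, and then they involve only the data of $K$.

Consequently we obtain an elementary system by keeping the data of $K$, declaring every root outside $K$ to be plain, and extending the colors of $K$ by zero. Conversely, given pairwise compatible elementary systems, we obtain a split system by putting their data together and declaring the remaining roots to be plain. The two constructions are mutually inverse.
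\end{proof}

\section{Enumeration of the elementary systems}\label{s:elementary}

An elementary system will be called \emph{crowded} if it has two close defects, and \emph{scattered} otherwise. We list the scattered systems and bound the number of the crowded ones.

\subsection{The graph of colors}

Let $\Gamma$ be the graph whose edges are the roots $\alpha \in Z \cap \Sigma$, the edge $\alpha$ joining the two elements of $\bA(\alpha)$. By the definition of defect, no vertex of $\Gamma$ is a positive color.

\begin{lemma}\label{lem:graph}
\begin{itemize}
\item[i)] Let $\alpha$ be an edge with ends $D,D'$, and suppose that $c(D,\sigma) < 0$. Then either $\langle\alpha^\vee,\sigma\rangle < 0$, or $\sigma$ is an edge at $D'$ different from $\alpha$.
\item[ii)] $\Gamma$ has no multiple edges, and its vertices have degree at most $8$.
\item[iii)] If $\sigma,\alpha,\tau$ are the consecutive edges of a path with four distinct vertices, then $\sigma$ and $\tau$ are adjacent in the Dynkin diagram.
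\item[iv)] Every cycle of $\Gamma$ is a triangle.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $\langle\alpha^\vee,\sigma\rangle \geq 0$, then (A2) gives $c(D',\sigma) = 1$.

ii) Two edges $\alpha \neq \alpha'$ with the same ends would satisfy $\langle\alpha^\vee,\alpha'\rangle = 2$, which is impossible. Given a vertex $D$, choose $\sigma$ with $c(D,\sigma) < 0$. At most six edges at $D$ satisfy the first alternative of i), by Lemma~\ref{lem:basic}~iv). At most two satisfy the second.

iii) Let $D_1,\dots,D_4$ be the vertices. Then $c(D_3,\sigma) = \langle\alpha^\vee,\sigma\rangle - 1 < 0$ and $c(D_4,\sigma) \leq 0$, whence $\langle\tau^\vee,\sigma\rangle < 0$.

iv) In a cycle of length at least $5$, by iii) every edge would be adjacent in the Dynkin diagram to two other edges of the cycle. This is impossible because the diagram is a forest. If $\sigma,\tau$ are opposite edges in a cycle of length $4$, the computation in iii) shows that both colors of $\tau$ are negative on $\sigma$. Then $\langle\tau^\vee,\sigma\rangle \leq -2$ and symmetrically $\langle\sigma^\vee,\tau\rangle \leq -2$, which is again impossible.
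\end{proof}

\subsection{Scattered systems}

\begin{lemma}\label{lem:lonely}
Let $\alpha$ be a defect which is neither isolated nor close to another defect. Then $\{\alpha\}$ is a cluster.
\end{lemma}

\begin{proof}
The neighbours of $\alpha$ are plain. By ($\Sigma$2), a twin of $\alpha$ would be adjacent to them, hence close to $\alpha$. So we may assume that $\alpha \in \Sigma$, and we must show that both ends of the edge $\alpha$ have degree $1$.

Suppose that $\sigma \in \Sigma$ satisfies $\langle\alpha^\vee,\sigma\rangle < 0$. Then $\supp\sigma$ contains a neighbour $\beta$ of $\alpha$, and we claim that $\sigma = \beta$. Otherwise, by Lemma~\ref{lem:basic}~ii), $\supp\sigma\sm\{\beta\}$ is a connected set of defects adjacent to $\beta$. Our assumption forces it to be $\{\alpha\}$. Then $\sigma = \alpha+\beta$ with $\alpha$ long, and $\langle\alpha^\vee,\sigma\rangle = 1$, a contradiction.

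Next, suppose that $D \in \bA(\alpha)$ is negative on a neighbour $\beta$ of $\alpha$. As $\beta$ is not an edge of $\Gamma$, Lemma~\ref{lem:graph}~i) shows that every edge at $D$ is adjacent to $\beta$ in the Dynkin diagram. Since no defect is close to $\alpha$, the vertex $D$ has degree $1$.

By (A2), one end $D'$ of $\alpha$ is negative on a neighbour of $\alpha$, so $D'$ has degree $1$. The other end $D$ is negative on some $\sigma \in \Sigma$, and Lemma~\ref{lem:graph}~i) now gives $\langle\alpha^\vee,\sigma\rangle < 0$. Thus $\sigma$ is a neighbour of $\alpha$, and $D$ has degree $1$ as well.
\end{proof}

\begin{proposition}\label{prop:scattered}
The scattered elementary systems are the following.
\begin{itemize}
\item[a)] $Z = \{\alpha\}$, $S^p = \varnothing$ and $\Sigma \subset \Delta$. There are $k_0$ of these.
\item[b)] $Z = \{\alpha\}$, and either $S^p \neq \varnothing$ or $\Sigma \not\subset \Delta$. There are $k_1$ of these.
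\item[c)] $Z$ consists of two isolated twins. There are $\binom t2$ of these.
\item[d)] $Z$ consists of three isolated roots and $\Gamma$ is a triangle. There are $\binom t3$ of these.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $|Z| \geq 2$. By Lemma~\ref{lem:lonely} all the defects are isolated. If $\Gamma$ is empty, then $Z$ is a pair of twins $\alpha,\alpha'$ by Lemma~\ref{lem:basic}~v). Axioms (S) and ($\Sigma$1) give $S^p = \varnothing$ and $\Sigma\sm R = \{\alpha+\alpha'\}$. If $\Gamma$ is not empty, then it is connected with set of edges $Z$, because a twin does not belong to $\Sigma$. The first alternative in Lemma~\ref{lem:graph}~i) never occurs for an isolated root. As every vertex is negative on some $\sigma$, every vertex has degree at most $2$, and its neighbours have degree at least $2$. So $\Gamma$ is a cycle, hence a triangle. Each of its colors takes the value $-1$ on the opposite edge and vanishes on $R$. In both cases the data are determined by $Z$ and satisfy the axioms. This gives c) and d).

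Suppose that $Z = \{\alpha\}$. Then $\Sigma\sm R$ has at most one element. By Lemma~\ref{lem:basic}~ii), this can only be $\alpha$, $2\alpha$, or $\alpha+\beta$ with $\beta$ a shorter neighbour of $\alpha$.

The case $S^p = \{\alpha\}$ occurs exactly when $\alpha$ is isolated, and then $\Sigma = R$. By ($\Sigma$1), the root $2\alpha$ occurs exactly when $\alpha$ is isolated or is the short simple root of a factor $\mathsf B_m$. The root $\alpha+\beta$ gives one system for each multiple edge of the Dynkin diagram. Altogether these are $k_1$ systems.

In case a) there is one system with $\alpha \notin \Sigma$. Those with $\alpha \in \Sigma$ correspond to the unordered ways of writing the restriction of $\alpha^\vee$ to $R$ as a sum of two non-zero functions $R \to \mathbb Z_{\leq 0}$. So $\alpha$ contributes
$$\Big\lceil \tfrac12 \prod_{\beta \in \Delta\sm\{\alpha\}} \big(1 - \langle\alpha^\vee,\beta\rangle\big) \Big\rceil$$
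systems in all. Summing over the roots of each simple factor gives the row $k_0$ of \eqref{eq:table}.
\end{proof}

\begin{example}
If $G = (\mathrm{PGL}_2)^n$ there are no crowded systems. Hence
$$\sum_{n \geq 0} N\big((\mathrm{PGL}_2)^n\big)\frac{y^n}{n!} = \exp\Big(e^y - 1 + 3y + \frac{y^2}{2} + \frac{y^3}{6}\Big).$$
\end{example}

\subsection{Crowded systems}

\begin{lemma}\label{lem:decorate}
Fix the set of defects $Z$, the graph $\Gamma$ and the pairs of twins, and let $m = |Z|$. At most $C^m$ split systems have these data.
\end{lemma}

\begin{proof}
There are at most $2^m$ choices for $S^p$. Let $\sigma \in \Sigma\sm\Delta$ have connected support. Some $\alpha \in \supp\sigma$ satisfies $\langle\alpha^\vee,\sigma\rangle > 0$, and it lies in $Z \sm S^p$. Given $S^p$ and $\alpha$, Lemma~\ref{lem:basic}~iii) leaves a bounded number of possibilities for $\supp\sigma$, hence for $\sigma$. So there are at most $C^m$ choices for $\Sigma$.

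Let $D$ be an end of an edge $\alpha$, and let $\sigma \in \Sigma$. If $\sigma$ is an edge meeting $\alpha$, then $c(D,\sigma)$ is determined by $\Gamma$ and (A2). Otherwise $\langle\alpha^\vee,\sigma\rangle \leq c(D,\sigma) \leq 0$. The integers $\langle\alpha^\vee,\sigma\rangle$ are bounded. They are negative for at most $3m$ pairs $(\alpha,\sigma) \in Z \times R$, and for at most $6m$ pairs with $\sigma \notin R$. So there are at most $C^m$ choices for the pairing.
\end{proof}

\begin{proposition}\label{prop:crowded}
The number of elementary systems with $m$ defects is at most $C^m n^{1+14m/15}$. For $m \leq 30$, the number of the crowded ones is $O(n^{m-1})$.
\end{proposition}

\begin{proof}
For $m \leq 30$ there are $O(n^{m-1})$ sets of $m$ simple roots containing two roots at distance at most $2$. Each of them carries a bounded number of systems by Lemma~\ref{lem:decorate}. This proves the second claim.

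For the first claim it is enough to count the data fixed in Lemma~\ref{lem:decorate}. Call \emph{pieces} the classes of the equivalence relation on $Z$ generated by being linked. A piece is the set of edges of a component of $\Gamma$, a pair of twins, or a single defect outside $\Sigma$. A component of $\Gamma$ with $l$ edges has at most $C^l$ possible shapes as an abstract graph. Indeed, by Lemma~\ref{lem:graph}~ii) and iv), it is obtained from a tree of bounded degree by joining some pairs of vertices at distance $2$.

Since $Z$ is a single cluster, we can arrange the pieces in a rooted tree with the following property: every piece other than the root has a distinguished element, its \emph{entry}, which is close to a specified element of the parent piece. We choose an arbitrary entry in the root piece. At most six simple roots lie at distance $1$ or $2$ from a given one. List the pieces in depth-first order, and record for each of them its size, its shape, its entry, and the number of children attached to each of its elements. This determines the arrangement as an abstract structure, and there are at most $C^m$ such records.

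It remains to assign a simple root to each element. We do so piece by piece, in the same order. There are $n$ choices for the entry of the root piece, and at most six for every other entry. In a piece with $l$ elements, at most $\min(l-1,14) \leq 14l/15$ elements are linked to the entry, by Lemma~\ref{lem:graph}~ii). We allow $n$ choices for each of them.

Any other element $\tau$ of the piece is an edge of $\Gamma$ which does not meet the entry. Consider a shortest chain of edges from the entry to $\tau$. Its last three edges $\sigma,\alpha,\tau$ form a path with four distinct vertices. By Lemma~\ref{lem:graph}~iii), once $\sigma$ has been assigned there are at most three choices for $\tau$. Proceeding by increasing distance from the entry, we find at most $C^m n^{1+14m/15}$ assignments in all.
\end{proof}

\section{The number of wonderful subgroups}\label{s:count}

Let $\calE$ be a set of elementary systems, and write $m(\scrS)$ for the number of defects of a system $\scrS$. Set
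$$E_\calE(y) = \sum_{\scrS \in \calE} y^{m(\scrS)}.$$
Let $F_\calE(y)$ be the analogous sum over the split systems whose elementary constituents all lie in $\calE$. Let $N_\calE$ be the number of spherical systems whose split system is of this kind. We omit the subscript when $\calE$ is the set of all elementary systems. By Proposition~\ref{prop:factor}, for $y \geq 0$ we have
\begin{equation}\label{eq:upper}
1 \leq F_\calE(y) \leq \exp E_\calE(y).
\end{equation}

\begin{lemma}\label{lem:small}
Suppose that $0 \leq y \leq 2C_1x$. The crowded systems contribute $O(n^{-1/2})$ to $E(y)$, and $E(y) = O(\log^3 n)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:crowded}, the contribution of the crowded systems is at most
$$\sum_{m \leq 30} \frac{(C\log n)^m}{n} + n\sum_{m > 30}\Big(\frac{C\log n}{n^{1/15}}\Big)^m,$$
which is $O(n^{-1/2})$ for large $n$. By Proposition~\ref{prop:scattered}, the scattered systems contribute $(k_0+k_1)y + \binom t2y^2+\binom t3y^3 = O(\log^3 n)$.
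\end{proof}

\begin{lemma}\label{lem:transfer}
There is $z_0 = O(\log^3 n)$ such that at most $\Bell(n)/n$ spherical systems have more than $z_0$ defects. Moreover, uniformly in $\calE$,
$$N_\calE = \Bell(n)\,\exp\big(E_\calE(x)\big)\,\big(1+O(n^{-1/2})\big).$$
\end{lemma}

\begin{proof}
By \eqref{eq:upper} and Lemma~\ref{lem:small}, we can choose $z_0 = O(\log^3 n)$ so that
$$\sum_{z > z_0} a_z (C_1x)^z \leq 2^{-z_0}F(2C_1x) \leq 1/n.$$
Together with Proposition~\ref{prop:combs} and Lemma~\ref{lem:bell}, this proves the first claim. It also shows that the split systems with more than $z_0$ defects contribute at most $1/n$ both to $N_\calE/\Bell(n)$ and to $F_\calE(x)$. Applying the second part of Lemma~\ref{lem:bell} to the other split systems, we get
$$N_\calE = \Bell(n)\,F_\calE(x)\,\big(1+O(n^{-1/2})\big).$$

In view of \eqref{eq:upper}, it remains to bound $F_\calE(x)$ from below. By Lemma~\ref{lem:small} we may assume for this that $\calE$ consists of scattered systems. Take independent Poisson variables indexed by $\calE$, with means $x^{m(\scrS)}$. Then $F_\calE(x)\exp(-E_\calE(x))$ is the probability that all the variables are at most $1$ and that the non-zero ones correspond to pairwise compatible systems. The complementary probability is at most
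$$\sum x^{m(\scrS)+m(\scrS')},$$
where the sum runs over the incompatible pairs, including those with $\scrS = \scrS'$. The scattered systems having a given root as a defect have total weight $O(x+nx^2+n^2x^3) = O(n^{-1}\log^3 n)$. A scattered system has a bounded number of roots within distance $2$ of its defects. Hence the sum is $O(n^{-1}\log^6 n)$.
\end{proof}

We say that a spherical system is \emph{standard} if all the elementary constituents of its split system are of type a) in Proposition~\ref{prop:scattered}.

\begin{proposition}\label{prop:standard}
Let $\scrS$ be a standard system, with partition $\pi$. For each $\alpha \in Z \cap \Sigma$ choose a color $D_\alpha \in \bA(\alpha)$, and set
$$\scrD = \{D_b : b \in \pi\} \cup \{D_\alpha : \alpha \in Z\cap\Sigma\}.$$
Then $\scrD$ satisfies the conditions of Proposition~\ref{prop:solvable}, so the subgroup attached to $\scrS$ is strongly solvable. Moreover $\Psi_{D_\alpha} = \{\alpha\}$ and $\Psi_{D_b} = \{\hat\beta : \beta \in b\}$, where
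$$\hat\beta = \beta - \sum_{\alpha \in Z\cap\Sigma} c(D_\alpha,\beta)\,\alpha.$$
In particular $\Psi_\scrD$ is linearly independent, and $\hat\beta = \beta$ unless $\beta$ is adjacent to a defect.
\end{proposition}

\begin{proof}
Clearly $S^p = \varnothing$, $\Sigma \subset \Delta$, and $\scrD$ contains exactly one color of each root in $\Sigma$. The functional $c(D_\alpha,\cdot)$ vanishes outside $\alpha$ and its neighbours, and it is at least $-3$ on the latter. A plain root is adjacent to at most one defect. Hence $\sum_\alpha c(D_\alpha,\cdot) + 4\sum_b c(D_b,\cdot)$ is strictly positive on $\Sigma$. For $\gamma = \sum n_\sigma\sigma \in \mathbb N\Sigma$ we have
$$c(D_b,\gamma) = \sum_{\beta\in b}n_\beta, \qquad c(D_\alpha,\gamma) = n_\alpha + \sum_{\beta \in R} c(D_\alpha,\beta)\,n_\beta,$$
and the description of the sets $\Psi_D$ follows.
\end{proof}

\begin{theorem}\label{thm:count}
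We have
\begin{align*}
N(G) &= \Bell(n)\, \exp\Big((k_0+k_1)x + \tbinom t2 x^2 + \tbinom t3 x^3\Big)\big(1+O(n^{-1/2})\big),\\
N_s(G) &= \Bell(n)\, \exp(k_0x)\,\big(1+O(n^{-1/2})\big).
\end{align*}
All but a proportion $O(n^{-1/2})$ of the strongly solvable wonderful subgroups have a standard system with at most $z_0$ defects.
\end{theorem}

\begin{proof}
The first formula follows from Proposition~\ref{prop:scattered} and Lemmas~\ref{lem:small} and~\ref{lem:transfer}.

Let $\calE$ be the set of the elementary systems of type a), and let $\calE'$ be its union with the set of the crowded ones. By Proposition~\ref{prop:solvable}, a strongly solvable subgroup has no constituent of type b) or c). It has none of type d) either, since no set of vertices meets every edge of a triangle exactly once. Together with Proposition~\ref{prop:standard}, this gives $N_\calE \leq N_s(G) \leq N_{\calE'}$. By Lemmas~\ref{lem:small} and~\ref{lem:transfer}, both bounds equal $\Bell(n)\exp(k_0x)(1+O(n^{-1/2}))$. This proves the second formula. The last claim follows from it and from the first part of Lemma~\ref{lem:transfer}.
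\end{proof}

\begin{corollary}\label{cor:simple}
If $G$ is simple, then $N(G) \sim N_s(G) \sim \Bell(n+2)$ as $n \to \infty$.
\end{corollary}

\begin{proof}
Here $k_0 = 2n+O(1)$ and $k_1 \leq 2$, and $t = 0$ for $n \geq 2$. So both numbers are asymptotic to $\Bell(n)e^{2r}$, which is asymptotic to $\Bell(n+2)$ by \eqref{eq:ratio}.
\end{proof}

\begin{corollary}\label{cor:parabolic}
All but a proportion $O(1/n)$ of the wonderful subgroups of $G$ lie in a parabolic subgroup of semisimple rank $O(\log^3 n)$.
\end{corollary}

\begin{proof}
We use two standard facts from \cite{Lu} and \cite{BL}. First, the quotient of $\scrS$ by the positive colors $D_b$ is the system of a wonderful subgroup containing $H$. It has the same $S^p$, and its spherical roots are $\Sigma\sm R$. Second, this subgroup is obtained by parabolic induction from the Levi subgroup with simple roots $S^p \cup \supp(\Sigma\sm R)$. By Lemma~\ref{lem:basic}~ii), that set has at most $|Z| + |\Sigma\sm R| \leq 2|Z|$ elements. Since $N(G) \geq \Bell(n)$, we conclude by Lemma~\ref{lem:transfer}.
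\end{proof}

\section{The number of $B$-orbits in $G/H$}\label{s:orbits}

\subsection{The typical value}

Let $\pi$ be a uniformly random partition of a set with $k$ elements. For $u > 0$ put $Y_u = \sum_{b\in\pi}u^{|b|}$.

\begin{lemma}\label{lem:moments}
For fixed $u$ we have $\EE Y_u \sim e^{ur(k)}$ as $k \to \infty$. Moreover $Y_{1/2} \sim \sqrt{k/\log k}$ in probability.
\end{lemma}

\begin{proof}
A given subset with $j$ elements is a block with probability $\Bell(k-j)/\Bell(k)$, so
$$\EE Y_u = \sum_{j \geq 1}\binom kj u^j\,\frac{\Bell(k-j)}{\Bell(k)}.$$
By Lemma~\ref{lem:bell}, the $j$-th term is $(1+o(1))(ur(k))^j/j!$ uniformly for $j \leq \log^2 k$, and it is always at most $(C_1ur(k))^j/j!$. This proves the first claim. Counting ordered pairs of distinct blocks according to their union gives
$$\EE Y_u^2 \leq \EE Y_{u^2} + \EE Y_{2u}.$$
For $u = 1/2$ the right hand side is asymptotic to $e^{r(k)} = k/r(k)$, and so is $(\EE Y_{1/2})^2$. Chebyshev's inequality gives the second claim.
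\end{proof}

\begin{theorem}\label{thm:typical}
Let $H$ be uniformly distributed among the conjugacy classes of strongly solvable wonderful subgroups of $G$. Then $\log(|\scrB(G/H)|/|W|) \sim \sqrt{n/\log n}$ in probability. If $G$ is simple, the same holds for the uniform distribution on all classes of wonderful subgroups.
\end{theorem}

\begin{proof}
The second claim follows from the first and Corollary~\ref{cor:simple}. For the first, by Theorem~\ref{thm:count} we may condition on the split system, and assume that it is standard with $z \leq z_0$ defects. Then $\pi$ is a uniform partition of $R$, and $k = |R| \sim n$. By Theorem~\ref{thm:GP} we have to estimate $L = \log\sum_{I\subset\scrD}|W_I|^{-1}$.

\emph{Upper bound.} By Proposition~\ref{prop:standard} the group $W_I$ has rank $|\Psi_I|$, so $|W_I| \geq 2^{|\Psi_I|}$. Hence
$$L \leq \sum_{D\in\scrD}\log\big(1+2^{-|\Psi_D|}\big) \leq Y_{1/2} + z.$$

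\emph{Lower bound.} Call a block \emph{good} if it contains no neighbour of a defect. At most $3z$ blocks are not good. We keep only the terms in which $I$ corresponds to a set of good blocks. For these, $W_I$ is the standard parabolic subgroup $W_J$, where $J \subset \Delta$ is the union of the blocks.

Let $\varepsilon(J)$ be the number of adjacent pairs in $J$, and put $h = \max(2n,30)$. The order of a Weyl group is the product of its degrees. So an irreducible component of $W_J$ of rank $m \geq 2$ has order at most $h^m \leq h^{2(m-1)}$, and therefore $|W_J| \leq 2^{|J|}h^{2\varepsilon(J)}$.

Given $\pi$, select each block $b$ independently with probability $2^{-|b|}/(1+2^{-|b|})$, and write $\EE'$ for the corresponding expectation. Let $J'$ be the union of the selected blocks, and $J$ the union of the selected good blocks. The terms that we kept add up to
$$\EE'\big(2^{|J|}/|W_J|\big)\,\prod_{b \text{ good}}\big(1+2^{-|b|}\big).$$
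By Jensen's inequality and $\log(1+v) \geq v - v^2$, we get
\begin{equation}\label{eq:lower}
L \geq Y_{1/2} - Y_{1/4} - 3z - 2(\log h)\,\EE'\varepsilon(J').
\end{equation}

By Lemma~\ref{lem:moments} and Markov's inequality, with probability tending to $1$ we have $Y_{1/4} \leq n^{1/4}$ and $Y_{3/5} \leq n^{3/5}$. These conditions depend only on the sizes of the blocks, and they imply
$$\EE'|J'|^2 \leq \Big(\sum_b |b|\,2^{-|b|}\Big)^2 + \sum_b|b|^2\,2^{-|b|} \leq C\big(Y_{3/5}^2+Y_{3/5}\big) = O(n^{6/5}).$$
Given the sizes of the blocks, the law of $J'$ is invariant under the permutations of $R$. There are fewer than $n$ adjacent pairs in $R$. So the conditional expectation of $\EE'\varepsilon(J')$ is at most $n\,\EE'|J'|^2/(k(k-1)) = O(n^{1/5})$. Thus $\EE'\varepsilon(J') \leq n^{1/4}$ with probability tending to $1$.

Combining this with \eqref{eq:lower} and the upper bound, we find that $L = Y_{1/2} + O(n^{1/4}\log n)$ with probability tending to $1$. Lemma~\ref{lem:moments} concludes the proof.
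\end{proof}

\subsection{The exact value}

Let $M$ be a symmetric matrix with rows and columns indexed by $\{0,1\}$. The \emph{partition function} of a finite graph $\mathcal G$ with set of vertices $V$ is
$$Z_M(\mathcal G) = \sum_{f : V \to \{0,1\}}\ \prod_{\text{edges } vv'} M_{f(v)f(v')}.$$
By the theorem of Bulatov and Grohe \cite{BG}, if $M$ has positive rational entries and rank $2$, then computing $Z_M$ is \#P-hard.

\begin{theorem}\label{thm:hard}
The following problem is \#P-hard: given the spherical system of a strongly solvable wonderful subgroup $H$ of $G = \mathrm{PGL}_{n+1}$, compute $|\scrB(G/H)|$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be a graph with $l$ edges. An isolated vertex only doubles the partition function, so we may assume that there is none. Set $n = 3l$ and $R = \{\alpha_{3i-2},\alpha_{3i-1} : 1 \leq i \leq l\}$. Label $\alpha_{3i-2}$ and $\alpha_{3i-1}$ by the two ends of the $i$-th edge, and let $\pi$ be the partition of $R$ by labels.

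Consider the spherical system with $S^p = \varnothing$, $\Sigma = R$ and colors \eqref{eq:combs}. It can be written down in polynomial time. Proposition~\ref{prop:solvable} applies to $\scrD = \{D_b : b \in \pi\}$, which we identify with $V$, and $\Psi_{D_b} = b$. For $I \subset V$ the group $W_I$ is a product indexed by the edges of $\mathcal G$. The factor of an edge has order $1$, $2$ or $6$, according as $0$, $1$ or $2$ of its ends lie in $I$. By Theorem~\ref{thm:GP},
$$|\scrB(G/H)| = (n+1)!\; Z_M(\mathcal G), \qquad M = \begin{pmatrix} 1 & 1/2\\ 1/2 & 1/6\end{pmatrix}.$$
Since $\det M \neq 0$, the theorem follows.
\end{proof}

\begin{thebibliography}{MW}

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[Av1]{Av1} R.~Avdeev, \emph{On solvable spherical subgroups of semisimple algebraic groups}, Trans. Moscow Math. Soc. \textbf{72} (2011).

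\bibitem[Av2]{Av2} R.~Avdeev, \emph{Strongly solvable spherical subgroups and their combinatorial invariants}, Selecta Math. \textbf{21} (2015); arXiv:1212.3256.

\bibitem[BL]{BL} P.~Bravi and D.~Luna, \emph{An introduction to wonderful varieties with many examples of type $\mathsf F_4$}, J. Algebra \textbf{329} (2011).

\bibitem[BP1]{BP1} P.~Bravi and G.~Pezzini, \emph{Wonderful subgroups of reductive groups and spherical systems}, J. Algebra \textbf{409} (2014).

\bibitem[BP2]{BP2} P.~Bravi and G.~Pezzini, \emph{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016).

\bibitem[Br]{Br} M.~Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem[BG]{BG} A.~Bulatov and M.~Grohe, \emph{The complexity of partition functions}, Theoret. Comput. Sci. \textbf{348} (2005).

\bibitem[CF]{CF} S.~Cupit-Foutou, \emph{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

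\bibitem[GP]{GP} J.~Gandini and G.~Pezzini, \emph{Orbits of strongly solvable spherical subgroups on the flag variety}, arXiv:1411.5818.

\bibitem[Kn]{Kn} F.~Knop, \emph{Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Lo]{Lo} I.~Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009).

\bibitem[Lu]{Lu} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001).

\bibitem[MW]{MW} L.~Moser and M.~Wyman, \emph{An asymptotic formula for the Bell numbers}, Trans. Roy. Soc. Canada Sect. III \textbf{49} (1955).

\bibitem[Ti]{Ti} D.~Timashev, \emph{Generalization of the Bruhat decomposition}, Russian Acad. Sci. Izv. Math. \textbf{45} (1995).

\end{thebibliography}

\end{document}
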